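# Propagation of smallness from measurable sets by counting level bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both theorems of Malinnikova and Vessella on propagation of smallness for elliptic equations with singular lower order terms. Like the original proofs, it starts from the Carleman estimate of Koch and Tataru. The passage to measurable sets is reduced to a single elementary lemma. The resulting estimate is stronger than both original theorems.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded connected open set, and let
$$
Lu=\operatorname{div}(g\nabla u)-Vu-W_1\cdot\nabla u-\operatorname{div}(W_2u).
$$
The coefficients are real, the matrix $g$ is symmetric, and for some $\lambda\in(0,1]$ and $s>n$,
$$
\lambda I\le g\le\lambda^{-1}I,\qquad |g(x)-g(y)|\le\Lambda_0|x-y|,\qquad V\in L^{n/2}(\Omega),\qquad W_1,W_2\in L^s(\Omega).
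$$
A *solution* is a weak solution $u\in W^{1,2}(\Omega)$ of $Lu=0$. Throughout, $0<\epsilon<1$.

### Known results

Following work of Nadirashvili [N] and Vessella [V] on bounded lower order terms, Malinnikova and Vessella proved the two theorems below. In both, $\Omega$ is a Lipschitz domain, $\rho>0$ is small, and $E$ is a subset of positive measure of $\Omega(\rho)=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>4\rho\}$. The positive constants $C,c,\mu$ depend on $\Omega,\lambda,\Lambda_0,V,W_1,W_2,\rho$ and $|E|$.

**Theorem A** ([MV, Theorem 1.1]). *If a solution satisfies $\|u\|_{L^2(\Omega)}\le1$ and $\|u\|_{L^2(E)}\le\epsilon$, then*
$$\|u\|_{L^2(\Omega(\rho))}\le C|\log\epsilon|^{-c}.$$

**Theorem B** ([MV, Theorem 1.2]). *Assume also that $V\in L^{s/2}(\Omega)$. If a solution satisfies $\|u\|_{L^\infty(\Omega)}\le1$ and $\|u\|_{L^\infty(E)}\le\epsilon$, then*
$$\|u\|_{L^\infty(\Omega(\rho))}\le C\exp(-c|\log\epsilon|^{\mu}).$$

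The paper [MV] first sharpens the Koch–Tataru estimate [KT] by going into its proof, and deduces doubling and three-sphere inequalities. The two theorems then have separate proofs.

- Theorem A uses a Muckenhoupt condition and an iteration of Nadirashvili's covering lemma for dyadic cubes.
- Theorem B uses that covering lemma, a reduction by contradiction to one fixed set, a growth lemma, the Marcinkiewicz integral, and a count of good dyadic scales.

For narrower classes of equations, the better bound $C\epsilon^\alpha$ is known. Logunov and Malinnikova [LM1, LM2] proved it without lower order terms, by a multiscale induction on the doubling index. Le Balc'h and Martin [LBM] and Zhu (see the account in [MZ]) extended it to bounded lower order terms. Malinnikova and Zhu [MZ] proved it for $\Delta+V$ with $V\in L^t$, $t>n/2$. These results do not cover the operators above, for which I know of no proof other than that of [MV].

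### What is new

**Theorem 1.** *Let $K\subset\Omega$ be compact. There are $C,c,\mu>0$, depending only on $\Omega,K,\lambda,\Lambda_0,V,W_1,W_2$, with the following property. If $E\subset K$ is measurable and a solution satisfies $\|u\|_{L^2(\Omega)}\le1$ and $\|u\|_{L^2(E)}\le\epsilon$, then*
$$
\|u\|_{L^2(K)}\le C\exp\big(-c\,(|E|\,|\log\epsilon|)^{\mu}\big).
$$

This is the rate of Theorem B under the hypotheses of Theorem A. The dependence on $E$ is explicit, and the exponent does not depend on $E$. We do not obtain a Hölder bound.

The new step is Lemma 4. Suppose $u$ has doubling constant $e^N$ and is tiny on a set $F$. As a ball centred in $F$ grows, the root mean square of $u$ on it passes through every intermediate value $t$. We show that this forces
$$
\big|\{e^{-CN}t<|u|\le e^{CN}t\}\big|\ge cN^{-n}|F|.
$$
There is room in $\Omega$ for only $CN^n/|F|$ disjoint sets of this size, and that limits how small $u$ can be on $F$.

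This lemma replaces both of the arguments listed above, that is, Sections 4 and 5 of [MV]. Its loss is only polynomial in $N$, so a crude doubling inequality suffices. We therefore need neither the sharpened Carleman estimate nor a separate three-sphere inequality. No result of [MV] is used. Section 6, which is not needed for Theorems A and B, extends the argument to the endpoint $s=n$.

**Credit for the ingredients.** Deriving doubling from a Carleman estimate is standard; see [Su, MV]. Combining doubling with Caccioppoli's inequality to get a reverse Hölder inequality goes back to Garofalo and Lin [GL]. Thin shells were used to get polynomial bounds for eigenfunctions in [DF, CM]. Here we need only one good shell, and the pigeonhole principle supplies it. Lemma 4 also uses the Paley–Zygmund argument and De Giorgi's device of summing over disjoint level bands.

## 2. Two tools

Enlarging $K$, we may assume that it is connected. Fix a solution with $\|u\|_{L^2(\Omega)}\le1$ and write
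$$
U_x(r)=\|u\|_{L^2(B(x,r))},\qquad W=|W_1|+|W_2|,\qquad \frac1p=\frac12-\frac1n,\qquad \frac1q=\frac12+\frac1n .
$$
Constants $C,c>0$ depend only on the data listed in Theorem 1. In this section we fix a small constant
$$R_0\le\min\{\tfrac12,\tfrac14\operatorname{dist}(K,\partial\Omega)\}.$$
In Sections 2 and 3, $x$ is any point with $B(x,2R_0)\subset\Omega$.

### Caccioppoli's inequality

**Lemma 2.** *If $R_0$ is small enough, then for all $\eta\in C_c^\infty(B(x,2R_0))$,*
$$
\|\eta u\|_p+\|\eta\nabla u\|_2\le C\|u\nabla\eta\|_2 .
$$

*Proof.* Put $X=\|\eta\nabla u\|_2$ and $Y=\|u\nabla\eta\|_2$. Sobolev's inequality gives $\|\eta u\|_p\le C_n(X+Y)$. Testing the equation with $\eta^2u$ and using Hölder's inequality, we get
$$
\lambda X^2\le2\lambda^{-1}XY+C_n\big(\|V\|_{L^{n/2}(B(x,2R_0))}+\|W\|_{L^n(B(x,2R_0))}\big)(X+Y)^2 .
$$
The two coefficient norms tend to $0$ with $R_0$, uniformly in $x$. For small $R_0$ it follows that $X\le CY$. ∎

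### The Carleman estimate

Our one deep input is the published estimate on which [MV] also rests. We state the special case we need. Let $D_j=\{2^{j-1}\le|y|\le2^j\}$, and let $(r,\theta)$ be polar coordinates.

**Theorem** (Koch–Tataru [KT, Corollary 3.3]). *There are $\varepsilon_0,\tau_0,C_0>0$, depending only on $n$, with the following property. Let the coefficients of $L$ be defined on $\mathbb R^n$ and satisfy*
$$
\|V\|_{n/2}+\sum_{j\in\mathbb Z}\Big(\big\||g-I|+|y||\nabla g|\big\|_{L^\infty(D_j)}+\|W\|_{L^n(D_j)}\Big)\le\varepsilon_0. \tag{1}
$$
*Let $\tau\ge\tau_0$, and let $v\in W^{1,2}$ have compact support in $\mathbb R^n\setminus\{0\}$, with $Lv\in L^q$. Then there is a weight $\varphi$ on $\mathbb R^n\setminus\{0\}$, which may depend on $v$, such that*
$$
\tau\le-r\partial_r\varphi\le\tau^2,\qquad|\partial_\theta\varphi|\le|r\partial_r\varphi|,\qquad\|e^\varphi v\|_p\le C_0\|e^\varphi Lv\|_q .
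$$

The sharpening in [MV, Theorem I] replaces $\tau^2$ by a constant multiple of $\tau$. For our argument any fixed power of $\tau$ would do.

We use two properties of the weight. First, $|\nabla\varphi(y)|\le2\tau^2/|y|$. Second, $\varphi(y)\ge\varphi(z)+2\tau$ whenever $|z|\ge e^{2\pi}|y|$. To see the second, join $y$ to $z$ by a spiral on which $\log r$ increases at unit speed and $\theta$ moves at speed at most $1/2$. Along it, $\varphi$ decreases at rate at least $\tau/2$ for a time at least $2\pi$.

To apply the theorem at $x$, set $V,W_1,W_2$ equal to zero outside $B(x,R_0)$. Replace $g$ by $g(x)+\chi\,(g-g(x))$, where $\chi\in C_c^\infty(B(x,2R_0))$ equals $1$ on $B(x,R_0)$, $0\le\chi\le1$, and $|\nabla\chi|\le2/R_0$. Then change variables by $y\mapsto g(x)^{-1/2}(y-x)$, which distorts lengths by a factor at most $\lambda^{-1/2}$. Condition (1) holds for the resulting operator provided
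$$
\|V\|_{L^{n/2}(B(x,R_0))}+\Lambda_0R_0\le\varepsilon_1
\quad\text{and}\quad
\sum_{j\ge0}\|W\|_{L^n(B(x,2^{-j}R_0))}\le\varepsilon_1, \tag{2}
$$
where $\varepsilon_1=\varepsilon_1(n,\lambda)>0$. By Hölder's inequality, the sum is at most $C_{n,s}R_0^{1-n/s}\|W\|_s$. So we can fix $R_0$ such that Lemma 2 and (2) hold for all $x$.

Put $b=e^{2\pi}/\lambda$ and $R=R_0/(2b)$, and return to the original variables. For $\tau\ge\tau_0$ and $v\in W^{1,2}$ compactly supported in $B(x,R_0)\setminus\{x\}$ with $Lv\in L^q$, we obtain a weight $\varphi$ such that
$$
\|e^\varphi v\|_p\le C\|e^\varphi Lv\|_q, \tag{3}
$$
$$
\varphi(y)\ge\varphi(z)+2\tau\quad\text{if }|z-x|\ge b|y-x|, \tag{4}
$$
$$
|\nabla\varphi(y)|\le C\tau^2/|y-x|. \tag{5}
$$

## 3. A crude doubling inequality

**Lemma 3.** *There is a constant $\tau_1\ge2$ such that, if $\tau\ge\tau_1$ and $U_x(R)\ge e^{-\tau}$, then*
$$
U_x(2r)\le e^{\tau^3}U_x(r)\qquad\text{for }0<r\le R.
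$$

*Proof.* Take $x=0$ and write $U=U_0$ and $B_r=B(0,r)$. We may assume $U(r)\le\frac12e^{-\tau}$, since otherwise $U(2r)\le1\le2e^\tau U(r)$.

Let $\eta$ be a standard cutoff, supported in $\{r/4<|y|<R_0\}$ and equal to $1$ on $\{r/2\le|y|\le R_0/2\}$, with $|y||\nabla\eta|+|y|^2|\nabla^2\eta|\le C$. Then
$$
L(\eta u)=2g\nabla\eta\cdot\nabla u+u\operatorname{div}(g\nabla\eta)-u\,(W_1+W_2)\cdot\nabla\eta .
$$
This function is supported in the annuli $\{r/4\le|y|\le r/2\}$ and $\{R_0/2\le|y|\le R_0\}$. By Hölder's inequality and Lemma 2, its $L^q$ norm on the inner annulus is at most
$$
C\|\nabla u\|_{L^2(B_{r/2})}+Cr^{-1}(1+\|W\|_n)\,U(r)\le Cr^{-1}U(r).
$$
In the same way, its $L^q$ norm on the outer annulus is at most $CU(2R_0)\le C$.

Apply (3) to $v=\eta u$, and let $\alpha$ and $\beta$ be the maxima of $\varphi$ on the inner and outer annulus respectively. Then
$$
\|e^\varphi\eta u\|_p\le Ce^\alpha r^{-1}U(r)+Ce^\beta. \tag{6}
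$$

On $B_R\setminus B_r$ we have $\eta=1$ and, by (4), $\varphi\ge\beta+2\tau$. The $L^2$ norm of $u$ on this set is at least $U(R)-U(r)\ge\frac12e^{-\tau}$. So the left side of (6) is at least $ce^{\beta+\tau}$, and it absorbs the term $Ce^\beta$ if $\tau_1$ is large.

On $B_{2r}\setminus B_r$ we have $\eta=1$ and, by (5), $\varphi\ge\alpha-C\tau^2$. Hence
$$
U(2r)-U(r)\le Cr\|u\|_{L^p(B_{2r}\setminus B_r)}\le Cre^{C\tau^2-\alpha}\|e^\varphi\eta u\|_p\le Ce^{C\tau^2}U(r).
$$
For large $\tau_1$ this proves the lemma. ∎

## 4. Counting level bands

**Lemma 4.** *Let $E\subset K$ be measurable and let $N\ge1$ be an integer. Suppose that for every $x\in E$,*
$$
U_x(R)\ge e^{-N}\qquad\text{and}\qquad U_x(2r)\le e^NU_x(r)\quad\text{for }0<r\le R. \tag{7}
$$
*Then for every $T>0$, the set $F=\{x\in E:|u(x)|<e^{-T}\}$ satisfies*
$$
|F|\le CN^{n+1}/T .
$$

*Proof.* Let $e^{-T}\le t\le e^{-N}$, and let $x\in F$ be a Lebesgue point of $|u|^2$.

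*Step 1: choose a ball.* The root mean square $m(r)=|B(x,r)|^{-1/2}U_x(r)$ is continuous in $r$. It tends to $|u(x)|<t$ as $r\to0$, and $m(R)\ge U_x(R)\ge t$. So $m(r)=t$ for some $r\in(0,R]$.

Put $r_j=(1+j/N)r$ for $0\le j\le N$. By (7), the product of the $N$ ratios $U_x(r_{j+1})/U_x(r_j)$ is at most $e^N$. Choose $j$ for which the ratio is at most $e$, and set $B=B(x,r_j)$ and $a=m(r_j)$. Then
$$
2^{-n/2}t\le a\le e^Nt. \tag{8}
$$
Lemma 2, with a cutoff between the radii $r_j$ and $r_{j+1}$, gives
$$
\|u\|_{L^p(B)}\le C\frac Nr\,U_x(r_{j+1})\le CN|B|^{-1/n}\|u\|_{L^2(B)}. \tag{9}
$$

*Step 2: on a definite part of $B$, $|u|$ lies in a band around $t$.* Let $S=\{y\in B:|u(y)|>a/2\}$. Since $a$ is the root mean square of $u$ on $B$, we have $\|u\|_{L^2(B\setminus S)}\le\frac12\|u\|_{L^2(B)}$. By Hölder's inequality and (9),
$$
\tfrac12\|u\|_{L^2(B)}\le\|u\|_{L^2(S)}\le|S|^{1/n}\|u\|_{L^p(B)}\le CN\Big(\frac{|S|}{|B|}\Big)^{1/n}\|u\|_{L^2(B)}.
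$$
Thus $|S|\ge2\sigma|B|$, where $\sigma=cN^{-n}$.

By Chebyshev's inequality, the part of $B$ where $|u|>a\sigma^{-1/2}$ has measure at most $\sigma|B|$. So $a/2<|u|\le a\sigma^{-1/2}$ on a subset of $B$ of measure at least $\sigma|B|$. By (8), this subset lies in the band
$$
A_t=\{y\in\Omega:\ e^{-\kappa N}t<|u(y)|\le e^{\kappa N}t\},
$$
where $\kappa\ge1$ is a constant independent of $x$, $t$ and $N$.

*Step 3: count.* We have shown that almost every point of $F$ is the centre of a ball $B\subset\Omega$ with $|B\cap A_t|\ge\sigma|B|$. Vitali's covering lemma gives
$$
|F|\le5^n\sigma^{-1}|A_t|=CN^n|A_t| .
$$
Apply this with $t=e^{-2\kappa Nk}$ for the integers $1\le k\le T/(2\kappa N)$, if there are any. The corresponding bands are disjoint subsets of $\Omega$, so
$$
\Big\lfloor\frac T{2\kappa N}\Big\rfloor\,|F|\le CN^n|\Omega| .
$$
Adding the inequality $|F|\le|\Omega|$ finishes the proof. ∎

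## 5. Proofs of the theorems

**Proof of Theorem 1.** Let $\delta=\|u\|_{L^2(K)}\le1$. We may assume $\delta>0$. Fix a cover of $K$ by balls $B(x_i,R/4)$, $1\le i\le J$, each meeting $K$, and put
$$\tau=\lceil\tau_1+\log(J/\delta)\rceil .$$
For some $i$ we have $U_{x_i}(R)\ge\delta/J\ge e^{-\tau}$.

Lemma 3 passes such a lower bound to nearby centres. If $h\ge\tau_1$, $U_x(R)\ge e^{-h}$ and $|x'-x|\le R/2$, then
$$
U_{x'}(R)\ge U_x(R/2)\ge e^{-h-h^3}\ge e^{-h^4}.
$$
Since $K$ is connected, every $x\in E$ can be reached from $x_i$, through centres of the cover, in at most $J$ steps of length at most $R/2$. Hence $U_x(R)\ge\exp(-\tau^{4^J})$. By Lemma 3 again, (7) holds on $E$ with $N=\tau^{3\cdot4^J}$.

Take $T=\frac12|\log\epsilon|$. By Chebyshev's inequality, the part of $E$ where $|u|\ge e^{-T}=\sqrt\epsilon$ has measure at most $\epsilon\le1/T$. Lemma 4 bounds the measure of the rest of $E$. Therefore
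$$
|E|\,|\log\epsilon|\le CN^{n+1}=C\tau^{1/\mu},\qquad\text{where }\ \frac1\mu=3(n+1)4^J .
$$
Since $\tau\le C+\log(1/\delta)$, this gives $\log(1/\delta)\ge c\,(|E|\,|\log\epsilon|)^\mu-C$, as required. ∎

**Proof of Theorem A.** Apply Theorem 1 with $K=\overline{\Omega(\rho)}$, and use $e^{-z}\le1/z$ for $z>0$. ∎

**Proof of Theorem B.** Let $K$ be the closed $\rho$-neighbourhood of $\Omega(\rho)$. For $V\in L^{s/2}$ and $W_1,W_2\in L^s$ with $s>n$, the classical local boundedness estimate [LU, Chapter III, §13] gives
$$\|u\|_{L^\infty(\Omega(\rho))}\le C\|u\|_{L^2(K)}.$$
Now apply Theorem 1 to $|\Omega|^{-1/2}u$, whose $L^2$ norm is at most $1$ on $\Omega$ and at most $\epsilon$ on $E$. ∎

## 6. A by-product: the endpoint $s=n$

Lemma 4 needs doubling only for balls centred in $E$. We can therefore discard a small set of bad centres.

**Theorem 5.** *Theorem 1 remains true for $W_1,W_2\in L^n(\Omega)$ and $|E|>0$, if $C,c,\mu$ may also depend on $|E|$.*

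*Proof.* We used $s>n$ only to obtain the second inequality in (2). Extend $W$ by zero. That inequality holds at every point of
$$
G=\big\{x:\ \|W\|_{L^n(B(x,r))}\le\varepsilon_1r/(2R_0)\ \text{ for all }r>0\big\}.
$$
The complement of $G$ is $\{M(W^n)>h\}$, where $M$ is the centred Hardy–Littlewood maximal operator and $h=c_{n,\lambda}R_0^{-n}$. By the weak type inequality,
$$
|\mathbb R^n\setminus G|\le\frac{C_n}h\int_{\{W^n>h/2\}}W^n=o(R_0^n)\qquad\text{as }R_0\to0.
$$
The ratio $R/R_0$ is fixed, so we can choose $R_0$ so small that this measure is less than both $|E|/2$ and $|B(0,R/4)|$.

Then every ball of radius $R/4$ meets $G$, so the centres $x_i$ in Section 5 can be chosen in $G$. Lemma 3 holds at these centres and at every point of $E\cap G$. The proof of Theorem 1 now applies unchanged to the set $E\cap G$, which has measure at least $|E|/2$. ∎

## References

[CM] S. Chanillo and B. Muckenhoupt, *Nodal geometry on Riemannian manifolds*, J. Differential Geom. 34 (1991), 85–91.

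[DF] H. Donnelly and C. Fefferman, *Growth and geometry of eigenfunctions of the Laplacian*, in: Analysis and Partial Differential Equations, Dekker, 1990, 635–655.

[GL] N. Garofalo and F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986), 245–268.

[KT] H. Koch and D. Tataru, *Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients*, Comm. Pure Appl. Math. 54 (2001), 339–360.

[LBM] K. Le Balc'h and J. Martin, *Quantitative propagation of smallness and spectral estimates for the Schrödinger operator*, arXiv:2403.15299.

[LM1] A. Logunov and E. Malinnikova, *Quantitative propagation of smallness for solutions of elliptic equations*, Proc. ICM 2018; arXiv:1711.10076.

[LM2] A. Logunov and E. Malinnikova, *Lecture notes on quantitative unique continuation for solutions of second order elliptic equations*, arXiv:1903.10619.

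[LU] O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[MV] E. Malinnikova and S. Vessella, *Quantitative uniqueness for elliptic equations with singular lower order terms*, Math. Ann. 353 (2012), 1157–1181; arXiv:1002.0994.

[MZ] E. Malinnikova and J. Zhu, *Doubling inequalities and propagation of smallness for Schrödinger equations with singular potentials*, arXiv:2609.12192.

[N] N. S. Nadirashvili, *Uniqueness and stability of continuation from a set to the domain of solution of an elliptic equation*, Mat. Zametki 40 (1986), 218–225.

[Su] B. Su, *Doubling property of elliptic equations*, Commun. Pure Appl. Anal. 7 (2008), 143–147.

[V] S. Vessella, *Quantitative continuation from a measurable set of solutions of elliptic equations*, Proc. Roy. Soc. Edinburgh Sect. A 130 (2000), 909–923.
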